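\documentclass[oneside,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\im}{Im}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\ps}{\overline{\psi}}

\begin{document}

\title[Projections on Eisenstein series]{A short proof of Aygin's formula for projections of modular forms on Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F11, 11F30, 11E25}
\keywords{Eisenstein series; modular forms; constant terms at cusps; M\"obius function.}

\begin{abstract}
Let $f$ be a modular form of weight $k\geq 2$ for $\Gamma_0(N)$ with character $\chi$. A theorem of Aygin expresses the Eisenstein part of $f$ through character averages of the constant terms of $f$ at the cusps. We give a short proof of this theorem in full generality. Imposing two coprimality conditions on the usual lattice sums produces a basis dual to the averages, and removing these conditions with the M\"obius function produces the formula. No linear system is solved, the cusps are not classified, and weight $2$ is not a special case.
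\end{abstract}

\maketitle

\section{Introduction and notation}\label{sec_intro}

Let $\nn$ be the set of positive integers and $\hh$ the upper half plane. We write $q=e^{2\pi i z}$ for $z\in\hh$. The letter $p$ is reserved for primes, $v_p$ is the $p$-adic valuation, $\mu$ and $\phi$ are the functions of M\"obius and Euler, and divisors are positive. Fix $k,N\in\nn$ with $k\geq2$, and a Dirichlet character $\chi$ modulo $N$ with $\chi(-1)=(-1)^k$. Each $f\in M_k(\Gamma_0(N),\chi)$ splits in exactly one way as
\[
f=E_f+S_f,
\]
with $E_f$ in the Eisenstein subspace $E_k(\Gamma_0(N),\chi)$ and $S_f$ a cusp form.

Let $\mathcal{E}=\mathcal{E}(k,N,\chi)$ be the set of pairs $(\epsilon,\psi)$ of primitive characters such that $\epsilon\psi=\chi$ on the integers prime to $N$ and $LM\mid N$. Here and below $L$ and $M$ are the conductors of $\epsilon$ and $\psi$. Note that $\psi$ determines $\epsilon$. The character $\chi_1$ of conductor $1$ takes the value $1$ at every integer, including $0$. For $(\epsilon,\psi)\in\mathcal{E}$ put
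\begin{equation}\label{eis}
E_k(\epsilon,\psi;z):=\epsilon(0)+\frac{(-2\pi i)^k\,W(\ps)}{(k-1)!\,M^k L(\epsilon\ps,k)}\sum_{m,j\geq1}\epsilon(m)\psi(j)j^{k-1}q^{mj},
\end{equation}
where $W(\ps)=\sum_{b \bmod M}\ps(b)e^{2\pi i b/M}$ and $L(\epsilon\ps,k)=\sum_{n\geq1}\epsilon(n)\ps(n)n^{-k}$.

\begin{remark}
This is the normalization of \cite{aygin}. Indeed, let $\omega$, of conductor $\mathcal{M}_\omega$, be the primitive character inducing $\epsilon\ps$. The classical evaluation
\[
L(\omega,k)=-\frac{(-2\pi i)^kW(\omega)B_{k,\overline{\omega}}}{2\cdot k!\,\mathcal{M}_\omega^k}
\]
by generalized Bernoulli numbers \cite[Theorem 3.3.4]{miyake} turns the factor before the sum in \eqref{eis} into the one used there, namely
\[
\Bigl(\frac{\mathcal{M}_\omega}{M}\Bigr)^k\,\frac{W(\ps)}{W(\omega)}\cdot\frac{-2k}{B_{k,\overline{\omega}}}\prod_{p\mid LM}\frac{p^k}{p^k-\omega(p)}.
\]
\end{remark}

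As in \cite{aygin}, the starting point is the textbook description of the Eisenstein subspace \cite[Theorems 8.5.17 and 8.5.22]{cohenbook}. We need only the inclusion
\begin{equation}\label{span}
E_k(\Gamma_0(N),\chi)\subseteq V:=\operatorname{span}_{\cc}\{E_k(\epsilon,\psi;dz):(\epsilon,\psi)\in\mathcal{E},\ d\mid N/LM\}.
\end{equation}
It holds also in weight $2$ with trivial character, where $V$ contains non-modular functions. The problem is to find the coefficients of $E_f$ with respect to the generators of $V$.

For coprime $a\in\zz$, $c\in\nn$ and any function $f$ on $\hh$, we set
\begin{equation}\label{const}
[0]_{a/c}f:=\lim_{y\to0^+}(a-cz)^kf(z),\qquad z=\frac ac+iy,
\end{equation}
provided the limit exists. For a modular form this is the usual constant term at $a/c$. To see this, complete $a,c$ to a matrix $\gamma=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in SL_2(\zz)$ and write $z=\gamma w$; then $a-cz=(cw+d)^{-1}$ and $\im w=1/(c^2y)\to\infty$. Following \cite{aygin}, we form the averages
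\[
[0]_{c,\psi}f:=\frac1{\phi(c)}\sum_{\substack{1\leq a\leq c\\ \gcd(a,c)=1}}\psi(a)\,[0]_{a/c}f .
\]
Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{aygin}.

\begin{theorem}[Main Theorem]\label{mainth}
For every $f\in M_k(\Gamma_0(N),\chi)$ we have
\[
E_f(z)=\sum_{(\epsilon,\psi)\in\mathcal{E}}\ \sum_{d\mid N/LM}a_f(\epsilon,\psi,d)\,E_k(\epsilon,\psi;dz),
\]
where
\begin{align*}
a_f(\epsilon,\psi,d)={}&\prod_{p\mid N}\frac{p^k}{p^k-\epsilon(p)\ps(p)}\\
&\times\sum_{c\in C_N(\epsilon,\psi)}\mathcal{R}_{k,\epsilon,\psi}(d,c/M)\,\mathcal{S}_{k,N/LM,\epsilon,\psi}(d,c/M)\,[0]_{c,\psi}f
\end{align*}
and
\begin{align*}
C_N(\epsilon,\psi)&:=\{Mt: t\mid N/LM\},\\
\mathcal{R}_{k,\epsilon,\psi}(d,t)&:=\epsilon\Bigl(\frac{-d}{\gcd(d,t)}\Bigr)\,\ps\Bigl(\frac{t}{\gcd(d,t)}\Bigr)\Bigl(\frac{\gcd(d,t)}{t}\Bigr)^k,\\
\mathcal{S}_{k,K,\epsilon,\psi}(d,t)&:=\mu\Bigl(\frac{dt}{\gcd(d,t)^2}\Bigr)\prod_{p:\ 0<v_p(d)=v_p(t)<v_p(K)}\Bigl(1+\frac{\epsilon(p)\ps(p)}{p^k}\Bigr).
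\end{align*}
\end{theorem}

The proof in \cite{aygin} uses the constant terms of all the series $E_k(\epsilon,\psi;dz)$ to set up a linear system for the $a_f(\epsilon,\psi,d)$. It then verifies a proposed inverse of that system, by reduction to prime powers and a check of seven cases \cite[Section 4]{aygin}. Weight $2$ with trivial character takes a further argument.

We instead write down lattice sums $F_{c,\psi}$ for which
\begin{equation}\label{dualexp}
E_f=\sum_{(\epsilon,\psi)\in\mathcal{E}}\ \sum_{c\in C_N(\epsilon,\psi)}\bigl([0]_{c,\psi}f\bigr)\,F_{c,\psi},
\end{equation}
so that there is nothing to invert. The constant terms of $F_{c,\psi}$ are read off from the poles of its summands, for all $k\geq2$ at once. The functions $\mathcal{R}$ and $\mathcal{S}$ need not be known in advance, since they appear when $F_{c,\psi}$ is expanded.

The closest earlier method is Young's change of basis between Eisenstein series attached to cusps and those attached to characters \cite{young}. It builds on Huxley \cite{huxley}, and Young reports independent work on it by Booker, Lee and Str\"ombergsson; see also \cite{sahu}. Up to scaling, our $F_{c,\psi}$ are holomorphic versions of the series with imprimitive characters in \cite{young}, and the M\"obius step \eqref{moebius} is the one in \cite[Lemma 5.1]{young}. Young's formulas offer another route to Theorem \ref{mainth}. That route goes through representatives, stabilizers and scaling matrices of the cusps, a criterion for a cusp to be singular, and analytic continuation in weight $2$. Here the limit \eqref{const} and a count of generators replace all of this, and we never need a transformation law for $F_{c,\psi}$. Pairs of characters of complementary moduli are also used to count Eisenstein series in \cite[Section 4]{dk}. The idea of matching a modular form with a sum of polar terms at the rational points is that of Hardy's singular series \cite{hardy}.

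Section \ref{sec_squares} illustrates the theorem and is not used afterwards. We define and expand $F_{c,\psi}$ in Section \ref{sec_sieve}, find its constant terms in Section \ref{sec_const}, and deduce the Main Theorem in Section \ref{sec_proof}.

\section{An application to sums of squares}\label{sec_squares}

We recall an example from \cite[Section 2]{aygin}. Let $k$ be even and $f=(\sum_{n\in\zz}q^{n^2})^{2k}$. Then $N=4$ and $\mathcal{E}=\{(\chi_1,\chi_1)\}$, and $[0]_{c,\chi_1}f$ equals $(i/2)^k$, $0$, $1$ for $c=1,2,4$. Writing $E_k(z)$ for $E_k(\chi_1,\chi_1;z)$, we get from \eqref{dualexp} and Lemma \ref{lem_sieve} below
\[
E_f=\Bigl(\frac i2\Bigr)^kF_{1,\chi_1}+F_{4,\chi_1}
=i^k\,\frac{E_k(z)-E_k(2z)}{2^k-1}+\frac{2^kE_k(4z)-E_k(2z)}{2^k-1}.
\]
For $k=2$ neither summand is modular, but their sum is the series $(4E_2(4z)-E_2(z))/3$ of Jacobi's four squares theorem.

\section{Sieved Eisenstein series}\label{sec_sieve}

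In this section and the next we fix $(\epsilon,\psi)\in\mathcal{E}$ and $c\in C_N(\epsilon,\psi)$. In double sums over $m,n\in\zz$ the term $m=n=0$ is omitted, and \emph{the sum over $n$ is taken first}.

We recall Lipschitz's formula, valid for $k\geq2$ and $w\in\hh$:
\begin{equation}\label{lip}
\sum_{n\in\zz}\frac1{(n+w)^k}=\frac{(-2\pi i)^k}{(k-1)!}\sum_{j\geq1}j^{k-1}e^{2\pi i jw}.
\end{equation}
Applied to each residue class modulo $M$, it gives for $m\geq1$, since $\psi$ is primitive,
\[
\sum_{n\in\zz}\frac{\ps(n)}{(n+mMz)^k}=\frac{(-2\pi i)^k\,W(\ps)}{(k-1)!\,M^k}\sum_{j\geq1}\psi(j)j^{k-1}q^{mj}.
\]
As $\epsilon(-1)\psi(-1)=(-1)^k$, summing over $m$ gives the familiar lattice form of \eqref{eis}:
\begin{equation}\label{lattice}
G(z):=\sum_{m}\sum_{n}\frac{\epsilon(m)\ps(n)}{(n-mMz)^k}=2\epsilon(-1)L(\epsilon\ps,k)\,E_k(\epsilon,\psi;z).
\end{equation}
We define the sieved series
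\begin{equation}\label{Fdef}
F_{c,\psi}(z):=\frac1\lambda\sum_{\gcd(m,N/c)=1}\ \sum_{\gcd(n,c)=1}\frac{\epsilon(m)\ps(n)}{(n-mcz)^k},
\end{equation}
where
\begin{equation}\label{lambda}
\lambda:=\sum_{\substack{m\in\zz\setminus\{0\}\\ \gcd(m,N)=1}}\frac{\epsilon(m)\ps(m)}{m^k}=2L(\epsilon\ps,k)\prod_{p\mid N}\frac{p^k-\epsilon(p)\ps(p)}{p^k}\neq0 .
\end{equation}

\begin{lemma}\label{lem_sieve}
Put $K=N/LM$ and $t=c/M$. The series \eqref{Fdef} converges, and
\[
F_{c,\psi}(z)=\prod_{p\mid N}\frac{p^k}{p^k-\epsilon(p)\ps(p)}\ \sum_{d\mid K}\mathcal{R}_{k,\epsilon,\psi}(d,t)\,\mathcal{S}_{k,K,\epsilon,\psi}(d,t)\,E_k(\epsilon,\psi;dz).
\]
In particular $F_{c,\psi}\in V$.
\end{lemma}

\begin{proof}
The factor $\epsilon(m)\ps(n)$ vanishes unless $\gcd(m,L)=\gcd(n,M)=1$. So the conditions in \eqref{Fdef} may be replaced by $\gcd(m,K/t)=\gcd(n,t)=1$. Detecting these with the M\"obius function writes $\lambda F_{c,\psi}$ as a finite combination of convergent series:
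\begin{equation}\label{moebius}
\lambda F_{c,\psi}(z)=\sum_{r\mid K/t}\ \sum_{s\mid t}\mu(r)\mu(s)\frac{\epsilon(r)\ps(s)}{s^k}\,G\Bigl(\frac{tr}{s}z\Bigr).
\end{equation}
Each $tr/s$ is a divisor of $K$. Fix $d\mid K$ and write $d/t=d_0/t_0$ in lowest terms. Then $tr/s=d$ means $(r,s)=(gd_0,gt_0)$ with $g\in\nn$, and the conditions $s\mid t$ and $r\mid K/t$ become $g\mid\gcd(d,t)$ and $g\mid K/\lcm(d,t)$. Moreover, $\mu(r)\mu(s)$ equals $\mu(d_0t_0)$ if $g$ is squarefree and prime to $d_0t_0$, and equals $0$ otherwise. Thus we may let $g$ run over the products of distinct primes $p$ with $0<v_p(d)=v_p(t)<v_p(K)$, and the coefficient of $G(dz)$ in \eqref{moebius} is
\[
\frac{\epsilon(d_0)\ps(t_0)}{t_0^k}\cdot\mu(d_0t_0)\sum_g\frac{\epsilon(g)\ps(g)}{g^k}
=\epsilon(-1)\,\mathcal{R}_{k,\epsilon,\psi}(d,t)\cdot\mathcal{S}_{k,K,\epsilon,\psi}(d,t).
\]
Now use \eqref{lattice} and \eqref{lambda}.
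\end{proof}

\section{Constant terms of the sieved series at the cusps}\label{sec_const}

\begin{lemma}\label{lem_const}
Let $c'\mid N$ and $\gcd(a,c')=1$. Then
\[
[0]_{a/c'}F_{c,\psi}=\begin{cases}\ps(a)&\text{if }c'=c,\\ 0&\text{if }c'\neq c.\end{cases}
\]
\end{lemma}

\begin{proof}
For $\gcd(m,N/c)=1$ let $T_m(z)$ be the inner sum in \eqref{Fdef}. We first show that the limit \eqref{const} can be taken for each $m$ separately. For $v>0$ we have $j^{k-1}e^{-jv}\leq k\int_{j-1}^ju^{k-1}e^{-uv}\,du$. Hence \eqref{lip} and the symmetry $w\mapsto-w$ give
\[
\Bigl|\sum_{n\in\zz}(n+w)^{-k}\Bigr|\leq k\,|\im w|^{-k}\qquad(\im w\neq0).
\]
Apply this to each residue class of $n$ modulo $c$. For $m\neq0$ and $z=a/c'+iy$ we obtain $|T_m(z)|\leq k|my|^{-k}$, that is,
\[
|(a-c'z)^k\,T_m(z)|\leq k\,|c'/m|^{k}.
\]
This bound is summable over $m\neq0$ and independent of $y$, so dominated convergence applies.

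The function $T_0$, if it occurs, is constant and contributes $0$. For $m\neq0$ the series $T_m$ converges locally uniformly to a meromorphic function on $\cc$, with poles only at points $n/(mc)$ with $\gcd(n,c)=1$. So it contributes $0$ unless
\[
nc'=amc
\]
for such an $n$. In that case $c\mid c'$, say $c'=ch$, and $nh=am$. As $h$ is prime to $a$, it divides $m$. But $h$ also divides $N/c$, which is prime to $m$. Therefore $h=1$, so $c'=c$ and $n=am$.

This settles the case $c'\neq c$. If $c'=c$, the term $n=am$ occurs in $T_m$ exactly when $\gcd(m,c)=1$, and it contributes
\[
(a-cz)^k\,\frac{\epsilon(m)\ps(am)}{(am-mcz)^k}=\ps(a)\,\frac{\epsilon(m)\ps(m)}{m^k}.
\]
By \eqref{lambda}, the sum of these over all $m\neq0$ prime to both $c$ and $N/c$ is $\ps(a)\lambda$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec_proof}

Let $I$ be the set of pairs $(c,\psi)$ with $(\epsilon,\psi)\in\mathcal{E}$ and $c\in C_N(\epsilon,\psi)$. Distinct primitive characters whose conductors divide $c$ induce distinct characters of $(\zz/c\zz)^\times$. So Lemma \ref{lem_const} and the orthogonality of characters give, for $(c,\psi),(c',\psi')\in I$,
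\begin{equation}\label{dual}
[0]_{c',\psi'}F_{c,\psi}=\begin{cases}1&\text{if }(c',\psi')=(c,\psi),\\0&\text{otherwise.}\end{cases}
\end{equation}
Hence the $|I|$ functions $F_{c,\psi}$ are linearly independent. By Lemma \ref{lem_sieve} they lie in $V$, and $V$ is defined by $|I|$ generators (match $d$ with $c=Md$). They are therefore a basis of $V$.

By \eqref{span} we can expand $E_f$ in this basis. By \eqref{dual} the coefficient of $F_{c,\psi}$ is $[0]_{c,\psi}E_f$, which equals $[0]_{c,\psi}f$ because $S_f$ is a cusp form. This proves \eqref{dualexp}. Substituting Lemma \ref{lem_sieve} into \eqref{dualexp} gives Theorem \ref{mainth}. \qed

\end{document}
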